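\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[A short proof of a long-range sandpile limit]{A short proof of the scaling limit for a long-range divisible sandpile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fr\'ometa and Jara on the scaling limit of the truncated $\alpha$-stable divisible sandpile. The proof combines the least action principle with one explicit barrier, and uses neither discrete Green's functions nor regularity theory for the obstacle problem. It applies to every continuous, compactly supported initial density. It also shows that the jump probabilities need not be calibrated, which answers a question left open in their work.
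\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the divisible sandpile, a relative of the Abelian sandpile of Bak, Tang and Wiesenfeld \cite{BTW} in which mass is a real number. Each site of a lattice can hold one unit of mass. A site that holds more is \emph{toppled}: it passes its excess to other sites, in the proportions given by the jump law of a random walk. The \emph{odometer} records how much mass leaves each site while the configuration settles.

For the simple random walk, Levine and Peres \cite{LP1,LP2} showed that the rescaled odometer converges to the solution of an obstacle problem for the Laplacian. Lucas \cite{Lucas} treated a walk with drift, and Bou-Rabee \cite{BR} treated random initial masses. Pegden and Smart \cite{PS} proved that the Abelian sandpile itself has a scaling limit. More recently, Bou-Rabee, Peres and Sava-Huss \cite{BPS} studied the divisible sandpile on general graphs by means of optimal stopping.

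In \cite{FJ}, Fr\'ometa and Jara considered topplings governed by a truncated $\alpha$-stable walk in the plane. They proved that the odometers converge uniformly, that the final distributions converge in the weak-$*$ sense, and that the limits are given by an obstacle problem for a truncated fractional Laplacian. To our knowledge, theirs is the only proof of this theorem so far. It requires an expansion of the discrete Green's function with error of order $n^{-\alpha}$, which holds only after a carefully calibrated nearest-neighbor term is added to the walk. It also requires asymptotics for the continuous Green's function, a nonlocal mean value inequality, and a separate proof that the solution of the obstacle problem is continuous.

Our purpose is to prove the same theorem without any of these ingredients. The odometer $u_n$ is the least function $w\geq0$ such that $\rho+L_nw\leq1$, where $\rho$ is the initial density and $L_n$ is the generator of the walk. We write down one compactly supported function $b\geq0$ with $\rho+L_nb\leq\frac12$ for all $n$. If $w$ violates the constraint by at most $\delta$, a convex combination of $w$ and $b$ satisfies it exactly, so $u_n\leq w+2\delta b$. We use this inequality twice. Applied to the translates of $u_n$, it gives equicontinuity. Applied to mollified supersolutions of the continuous problem, it identifies the limit.

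Several of the ideas are borrowed. The least action principle comes from \cite{FLP} and \cite[Lemma 3.2]{LP2}. The plan of extracting a subsequential limit and identifying it by least action is that of Pegden and Smart \cite{PS}, and it resembles the treatment of monotone schemes by Barles and Souganidis \cite{BS}. Comparison with translates is a familiar source of regularity, both for obstacle problems \cite{Sil} and for discretizations of nonlocal equations \cite{DEJ}. Mollified supersolutions give one of the two bounds on the odometer in \cite{LP2} and \cite{FJ}, and perturbation by a strict supersolution is a standard device for viscosity solutions \cite{IL}. What we add is the barrier $b$, and the observation that with it these tools replace the potential theory of \cite{FJ}. None of the results just cited is used in our proofs.

\subsection{The model and notations}

Fix $\alpha\in(1,2)$ and $0<r<M$. Let $B_R$ be the open disc of radius $R$ centered at the origin, and let $\Lambda_n=\frac1n\Z^2$, for integers $n\geq 1/M$. For $x\in\R^2$, let $x^{::}$ be the point of $\Lambda_n$ in $x+(-\frac1{2n},\frac1{2n}]^2$. A function $f$ on $\Lambda_n$ is extended to the plane by $f^\square(x)=f(x^{::})$.

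Put $A_n=B_M\setminus B_{r/n}$. For $y\in\Lambda_n$, let $F_n(y)$ be $n^2$ times the area of $\{z\in A_n: z^{::}=y\}$. The jump probability on $\Lambda_n$ is given by $p_n(0)=0$ and
\begin{equation}\label{pn}
p_n(y)=c_n\Big(k_n\mathbf 1_{\{|y|=1/n\}}+\frac{F_n(y)}{(n|y|)^{2+\alpha}}\Big)\qquad\text{for }y\neq0,
\end{equation}
where $c_n$ is the normalizing constant. We allow $(k_n)$ to be \emph{any convergent sequence of nonnegative numbers}. The model of \cite{FJ} is the \emph{calibrated} one,
\begin{equation}\label{kn}
k_n=\frac{n^{2-\alpha}}4\Big(\int_{B_M}\frac{dy}{|y|^\alpha}-\frac1{n^2}\sum_{y\in\Lambda_n\setminus\{0\}}\frac{F_n(y)}{|y|^\alpha}\Big),
\end{equation}
with $r$ and $M$ chosen so that these numbers are positive. Lemma \ref{constants} shows that this sequence converges, and also that $c=\lim c_n$ exists and is positive.

The law $p_n$ is symmetric, and its jumps have length at most $M+1$. For a function $f$ on $\Lambda_n$ or on $\R^2$, we set
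\[
L_nf(x)=n^\alpha\sum_{y\in\Lambda_n}p_n(y)\big(f(x+y)-f(x)\big).
\]

Let $\rho:\R^2\to[0,\infty)$ be continuous with compact support, and place mass $\rho(x)$ at each $x\in\Lambda_n$. When a site $x$ of mass $m$ is toppled, it keeps $\min(m,1)$ and sends $(m-1)_+\,p_n(y)$ to each site $x+y$. We topple a sequence of sites $x_1,x_2,\dots$ in which every site whose mass ever exceeds $1$ appears infinitely often. Let $\nu_n^j$ be the distribution of mass after $j$ topplings, and let $u_n^j(x)$ be $n^{-\alpha}$ times the mass emitted by $x$ during those topplings.\footnote{The display defining the odometer in \cite{FJ} has the factor $n^{-2}$. The identity $\nu_n=\rho+L_nu_n$, which is stated there and used in the proofs, requires the factor $n^{-\alpha}$.} Since $p_n$ is symmetric,
\begin{equation}\label{balance}
\nu_n^j=\rho+L_nu_n^j\qquad\text{on }\Lambda_n.
\end{equation}
The \emph{odometer} is the increasing limit $u_n=\lim_ju_n^j$, and the \emph{final distribution} is $\nu_n=\lim_j\nu_n^j$. Proposition \ref{existence} shows that both are finite and independent of the order of the topplings.

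\subsection{Main results}

For $f\in C^2(\R^2)$, the truncated fractional Laplacian is
\[
Lf(x)=\frac c2\int_{B_M}\frac{f(x+y)+f(x-y)-2f(x)}{|y|^{2+\alpha}}\,dy.
\]
For locally integrable $f$, we define the distribution $Lf$ by $\langle Lf,\phi\rangle=\int fL\phi$ for $\phi\in C_c^\infty(\R^2)$, and we call $f$ \emph{superharmonic} if $Lf\leq0$ in this sense. Fix a unit vector $x_0$, and let
\begin{equation}\label{green}
\begin{split}
\psi(\theta)&=c\int_{B_M}\frac{1-\cos(\theta\cdot y)}{|y|^{2+\alpha}}\,dy,\\
G(x)&=\lim_{T\to\infty}\frac1{(2\pi)^2}\int_{B_T}\frac{\cos(\theta\cdot x)-\cos(\theta\cdot x_0)}{\psi(\theta)}\,d\theta .
\end{split}
\end{equation}
As in \cite{FJ}, the obstacle $\gamma$, its majorant $s$ and the continuous odometer $u$ are
\begin{equation}\label{obstacle}
\begin{split}
\gamma(x)&=-\frac{|x|^2}{\sigma^2}-(G*\rho)(x),\qquad\text{where }\sigma^2=c\int_{B_M}\frac{dy}{|y|^\alpha},\\
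s(x)&=\inf\{f(x): f\text{ is continuous and superharmonic, and }f\geq\gamma\},\\
u&=s-\gamma .
\end{split}
\end{equation}

In both theorems below, $\rho$ is any nonnegative continuous function with compact support, and $(k_n)$ is any convergent nonnegative sequence.

\begin{theorem}\label{distribution}
The distribution $\nu=\rho+Lu$ is a function with values in $[0,1]$, and $\nu_n^\square\to\nu$ in the weak-$*$ topology of $L^\infty(\R^2)$.
\end{theorem}

We deduce Theorem \ref{distribution} from the corresponding statement for the odometers.

\begin{theorem}\label{odometer}
The function $u$ is continuous and has compact support, and $u_n^\square\to u$ uniformly on $\R^2$.
\end{theorem}

Taking $\rho\in C_c^2(\R^2)$ and $k_n$ as in \eqref{kn} gives the main result of \cite{FJ}, namely Theorems 1.2 and 1.3 there. Their Theorem 1.4, the expansion of the Green's function, is neither used nor reproved here.

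The case $k_n=0$ was left open in \cite{FJ}. It was conjectured there that the final distributions still converge, but that uniform convergence of the odometers requires calibration. Theorem \ref{distribution} confirms the first half of this conjecture, and Theorem \ref{odometer} refutes the second.

\subsection{Organization of the paper}

The argument runs as follows:
\begin{eqnarray*}
\text{least action and a barrier}&\Rightarrow&\text{comparison with an error term}\\
&\Rightarrow&\text{convergence of odometers}\\
&\Rightarrow&\text{convergence of final distributions}.
\end{eqnarray*}
Section \ref{sec:estimates} states three elementary lemmas on the operators, whose proofs are postponed to Section \ref{sec:proofs}. Section \ref{sec:existence} contains the barrier and the comparison inequality. Theorem \ref{odometer} is proved in Section \ref{sec:odometers}, and Theorem \ref{distribution} in Section \ref{sec:final}.

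\section{Analytical estimates}\label{sec:estimates}

The first lemma concerns the constants in \eqref{pn}.

\begin{lemma}\label{constants}
{\rm(i)} The sequence \eqref{kn} converges, and its terms are positive if $r$ is large enough.

{\rm(ii)} For every convergent nonnegative sequence $(k_n)$, the constants $c_n$ converge to some $c\in(0,\infty)$.
\end{lemma}

The second lemma is the only approximation result that we need. No rate is required.

\begin{lemma}\label{consistency}
If $f\in C^2(\R^2)$, then $L_nf\to Lf$ uniformly on compact sets.
\end{lemma}

The third lemma serves only to rewrite the definition of $u$.

\begin{lemma}\label{gamma}
The limit in \eqref{green} exists for $x\neq0$ and is locally integrable. The obstacle $\gamma$ is continuous, and $L\gamma=\rho-1$ as distributions.
\end{lemma}

Indeed, substituting $f=w+\gamma$ in \eqref{obstacle}, we obtain
\begin{equation}\label{infS}
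u=\inf_{w\in\cS}w,\qquad \cS=\{w\in C(\R^2): w\geq0,\ \rho+Lw\leq1\text{ as distributions}\}.
\end{equation}
In Sections \ref{sec:existence}--\ref{sec:final} we work only with this description of $u$.

\section{Existence of the odometer and comparison}\label{sec:existence}

Fix a toppling sequence; for the moment $u_n$ may take the value $+\infty$. We start with the least action principle and its usual proof by induction.

\begin{lemma}\label{leastaction}
Suppose that $w:\Lambda_n\to[0,\infty)$ satisfies $\rho+L_nw\leq1$ at every site where $u_n>0$. Then $u_n\leq w$.
\end{lemma}

\begin{proof}
We show that $d^j=w-u_n^j$ is nonnegative for all $j$. This is clear for $j=0$. Assume that $d^{j-1}\geq0$ and that the site $x=x_j$ emits some mass at step $j$; otherwise nothing changes. Then $d^j\geq0$ away from $x$. Moreover $u_n(x)>0$ and $\nu_n^j(x)=1$, so \eqref{balance} gives $L_nd^j(x)\leq0$. Since $p_n(0)=0$, this reads
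\[
d^j(x)\geq\sum_{y\neq0}p_n(y)\,d^j(x+y)\geq0.\qedhere
\]
\end{proof}

The next lemma provides the barrier.

\begin{lemma}\label{barrier}
There exist $R>0$ and a continuous function $b\geq0$ vanishing outside $B_R$ such that $\rho+L_nb\leq\frac12$ on $\R^2$ for all $n$.
\end{lemma}

\begin{proof}
Let $g(x)=\sqrt{1+|x|^2}$, which is $1$-Lipschitz and strictly convex. We take
\[
b=\kappa\,(R-g)_+^2,
\]
with $\kappa,R>0$ to be chosen. For real $a$ and $t$ we have $(a-t)_+^2\leq(a_+-t)^2$. With $a=R-g(x)$ and $t=g(x+y)-g(x)$, this gives
\[
b(x+y)-b(x)\leq\kappa|y|^2-2\kappa\,(R-g(x))_+\big(g(x+y)-g(x)\big).
\]
Multiplying by $n^\alpha p_n(y)$ and summing, we get
\[
L_nb\leq\kappa\sigma_n^2-2\kappa\,(R-g)_+L_ng,\qquad\text{where }\sigma_n^2=n^\alpha\sum_yp_n(y)|y|^2.
\]
By Lemma \ref{consistency}, the numbers $\sigma_n^2=(L_n|\cdot|^2)(0)$ converge, so we can fix $\kappa$ with $\kappa\sigma_n^2\leq\frac12$ for all $n$. By symmetry and strict convexity, $Lg$ and all the $L_ng$ are strictly positive. They are also continuous, so Lemma \ref{consistency} gives $m>0$ such that $L_ng\geq m$ on $\supp\rho$ for all $n$. Choose $R$ so large that $2\kappa m(R-g)\geq\rho$ on $\supp\rho$. Then $L_nb\leq\frac12-\rho$ everywhere.
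\end{proof}

We keep $b$ and $R$ fixed from now on, and we write $C_0=2\max b$.

\begin{proposition}\label{existence}
We have $0\leq u_n\leq b$ on $\Lambda_n$. The final distribution exists and satisfies
\begin{equation}\label{final}
\nu_n=\rho+L_nu_n,\qquad 0\leq\nu_n\leq1 .
\end{equation}
Neither $u_n$ nor $\nu_n$ depends on the toppling sequence.
\end{proposition}

\begin{proof}
Lemmas \ref{leastaction} and \ref{barrier} give $u_n\leq b$, so we may let $j\to\infty$ in \eqref{balance}. Masses stay nonnegative, and every site has mass at most $1$ at infinitely many times. This proves \eqref{final}. By \eqref{final} and Lemma \ref{leastaction}, the odometers of any two toppling sequences bound each other.
\end{proof}

We can now allow an error in the least action principle.

\begin{lemma}\label{comparison}
Let $\delta\geq0$, and suppose that $w:\Lambda_n\to[0,\infty)$ satisfies $\rho+L_nw\leq1+\delta$ on $\Lambda_n\cap B_R$. Then $u_n\leq w+C_0\delta$ on $\Lambda_n$.
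\end{lemma}

\begin{proof}
The function $\tilde w=(w+2\delta b)/(1+2\delta)$ is nonnegative. On $\Lambda_n\cap B_R$,
\[
\rho+L_n\tilde w=\frac{(\rho+L_nw)+2\delta(\rho+L_nb)}{1+2\delta}\leq\frac{(1+\delta)+\delta}{1+2\delta}=1 .
\]
Since $u_n$ vanishes outside $B_R$, Lemma \ref{leastaction} gives $u_n\leq\tilde w\leq w+2\delta b$.
\end{proof}

\section{Convergence of odometers}\label{sec:odometers}

Let $\omega(t)=\sup\{|\rho(x)-\rho(x')|:|x-x'|\leq t\}$, so that $\omega(t)\to0$ as $t\to0$. Our first use of Lemma \ref{comparison} gives compactness.

\begin{lemma}\label{compact}
Every subsequence of $(u_n^\square)$ has a further subsequence that converges uniformly to a continuous function with compact support.
\end{lemma}

\begin{proof}
For $h\in\Lambda_n$, let $w=u_n(\cdot+h)$. By \eqref{final},
\[
\rho+L_nw=\nu_n(\cdot+h)+\rho-\rho(\cdot+h)\leq1+\omega(|h|).
\]
Lemma \ref{comparison} gives $u_n(x)-u_n(x+h)\leq C_0\,\omega(|h|)$ for all $x,h\in\Lambda_n$. Therefore
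\begin{equation}\label{equi}
|u_n^\square(x)-u_n^\square(x')|\leq C_0\,\omega\big(|x-x'|+\tfrac2n\big)\qquad\text{for all }x,x'\in\R^2.
\end{equation}
The functions $u_n^\square$ are uniformly bounded and vanish outside $B_{R+1}$, so the Arzel\`a--Ascoli argument applies. Namely, a diagonal subsequence converges at all rational points, and \eqref{equi} shows that it is uniformly Cauchy and that its limit is continuous.
\end{proof}

Our second use of Lemma \ref{comparison} identifies the limit.

\begin{proof}[Proof of Theorem \ref{odometer}]
Let $v$ be a subsequential limit as in Lemma \ref{compact}, and let $n\to\infty$ along the corresponding subsequence. It suffices to prove that $v=u$. By \eqref{infS}, this follows if $v$ is the least element of $\cS$.

\emph{The function $v$ belongs to $\cS$.} The operator $L_n$ is a symmetric linear combination of translations by vectors of $\Lambda_n$, and these translations commute with $f\mapsto f^\square$. Hence, for $\phi\in C_c^\infty(\R^2)$, \eqref{final} and Lemma \ref{consistency} give
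\begin{equation}\label{weak}
\int\nu_n^\square\phi=\int\rho(x^{::})\phi(x)\,dx+\int u_n^\square\,L_n\phi\ \longrightarrow\ \int\rho\phi+\int v\,L\phi .
\end{equation}
Since $\nu_n\leq1$, we get $\rho+Lv\leq1$ as distributions. As $v$ is continuous and nonnegative, $v\in\cS$.

\emph{The function $v$ lies below every $w\in\cS$.} Let $\eta_\epsilon$ be a smooth probability density supported in $B_\epsilon$, and let $w_\epsilon=w*\eta_\epsilon$, which is smooth and nonnegative. Testing the inequality $Lw\leq1-\rho$ against $\eta_\epsilon(x-\cdot)$, we find
\[
Lw_\epsilon(x)\leq1-(\rho*\eta_\epsilon)(x)\leq1-\rho(x)+\omega(\epsilon).
\]
For fixed $\epsilon$, Lemma \ref{consistency} shows that $\delta_n=\sup_{B_R}|L_nw_\epsilon-Lw_\epsilon|$ tends to zero. We have $\rho+L_nw_\epsilon\leq1+\omega(\epsilon)+\delta_n$ on $B_R$, so Lemma \ref{comparison} gives
\[
u_n^\square(x)\leq w_\epsilon(x^{::})+C_0\big(\omega(\epsilon)+\delta_n\big)\qquad\text{for all }x\in\R^2.
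\]
Letting $n\to\infty$ and then $\epsilon\to0$, we obtain $v(x)\leq w(x)$.
\end{proof}

\section{Convergence of the final distribution}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{distribution}]
By Theorem \ref{odometer}, \eqref{weak} holds along the whole sequence with $v=u$. Thus $\int\nu_n^\square\phi\to\langle\nu,\phi\rangle$ for all $\phi\in C_c^\infty(\R^2)$. Since $0\leq\nu_n^\square\leq1$, we have $|\langle\nu,\phi\rangle|\leq\|\phi\|_{L^1}$, so $\nu\in L^\infty(\R^2)$. The convergence extends to all $\phi\in L^1(\R^2)$ by density, and the bounds $0\leq\nu\leq1$ pass to the limit.
\end{proof}

\begin{remark}
{\rm The sequence $(k_n)$ enters \eqref{infS} only through the factor $c$ in $L$. Hence $cu$ and $\nu$ are the same with or without calibration. The assumption $\alpha>1$ is used only in Lemmas \ref{constants}(i) and \ref{gamma}. If \eqref{infS} is taken as the definition of $u$, both theorems therefore hold for every $\alpha\in(0,2)$.}
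\end{remark}

\section{Proofs of analytical estimates}\label{sec:proofs}

In this section, negative powers of $|y|$ are read as $0$ at $y=0$. By the definition of $F_n$, every function $h$ on $\Lambda_n$ satisfies
\begin{equation}\label{sumint}
\frac1{n^2}\sum_{y\in\Lambda_n}F_n(y)h(y)=\int_{A_n}h(z^{::})\,dz .
\end{equation}

\begin{proof}[Proof of Lemma \ref{constants}]
Let $[z]$ be the point of $\Z^2$ nearest to $z$. Using \eqref{sumint} and dilating by $n$, we can write \eqref{kn} as
\[
4k_n=\int_{B_r}|z|^{-\alpha}\,dz+\int_{B_{nM}\setminus B_r}\big(|z|^{-\alpha}-|[z]|^{-\alpha}\big)\,dz .
\]
The last integrand is locally integrable and is $O(|z|^{-1-\alpha})$ at infinity. Since $\alpha>1$, it is integrable over $\R^2$. Thus the second integral converges as $n\to\infty$, and it is bounded independently of $n$, $r$ and $M$. The first integral tends to infinity with $r$. This proves (i).

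In the same way, $\sum_yp_n(y)=1$ reads
\[
\frac1{c_n}=4k_n+\int_{B_{nM}\setminus B_r}|[z]|^{-2-\alpha}\,dz .
\]
The integral increases to a finite positive limit, which proves (ii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{consistency}]
Let $q(x,y)=\frac12\big(f(x+y)+f(x-y)-2f(x)\big)|y|^{-2-\alpha}$, so that $Lf(x)=c\int_{B_M}q(x,z)\,dz$. By symmetry and \eqref{sumint},
\[
L_nf(x)=c_nk_nn^\alpha\sum_{|y|=1/n}\big(f(x+y)-f(x)\big)+c_n\int_{A_n}q(x,z^{::})\,dz .
\]
Fix a compact set $K$. By Taylor's formula, the first term is $O(n^{\alpha-2})$ on $K$, and $|q(x,y)|\leq C|y|^{-\alpha}$ for $x\in K$ and $|y|\leq M+1$. Either $z^{::}=0$ or $|z^{::}|\geq|z|/2$. Hence
\[
e_n(z)=\sup_{x\in K}\big|\mathbf 1_{A_n}(z)\,q(x,z^{::})-q(x,z)\big|\leq C'|z|^{-\alpha}\qquad\text{for }z\in B_M,
\]
with $C'$ independent of $n$. Since $q$ is continuous where $y\neq0$, we have $e_n(z)\to0$ for each $z\in B_M\setminus\{0\}$. Dominated convergence gives $\int_{B_M}e_n\to0$, and the lemma follows because $c_n\to c$.
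\end{proof}

\begin{proof}[Proof of Lemma \ref{gamma}]
The function $\psi$ is radial, and we write $\psi(t)$ for its value at $|\theta|=t$. By scaling,
\[
\psi(t)=c\,t^\alpha\int_{B_{Mt}}\frac{1-\cos z_1}{|z|^{2+\alpha}}\,dz .
\]
So $\psi(t)/t^\alpha$ is increasing, and $\psi(t)\geq a\min(t^2,t^\alpha)$ for some $a>0$.

Let $G_T$ be the expression under the limit in \eqref{green}. The part of the integral over $B_1$ is a continuous function of $x$, since its integrand is bounded when $x$ is bounded. The remaining part is $H_T(x)-H_T(x_0)$, where
\[
H_T(x)=\frac1{(2\pi)^2}\int_{B_T\setminus B_1}\frac{\cos(\theta\cdot x)}{\psi(\theta)}\,d\theta=\frac1{2\pi}\int_1^TJ_0(t|x|)\,\frac{t}{\psi(t)}\,dt .
\]
The Bessel function $J_0$ has a bounded primitive, and $t/\psi(t)$ decreases to zero. By Dirichlet's test, $H_T(x)$ converges for every $x\neq0$. Since $2\alpha>2$, the function $1/\psi$ is square integrable outside $B_1$, so $H_T$ also converges in $L^2(\R^2)$ by Plancherel's theorem. Therefore $G_T\to G$ pointwise away from the origin and in $L^2_{\rm loc}$. In particular, $G*\rho$ and $\gamma$ are continuous.

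The operator $L$ annihilates constants and multiplies $\cos(\theta\cdot x)$ by $-\psi(\theta)$. For $\phi\in C_c^\infty(\R^2)$, Fubini's theorem and Fourier inversion give
\[
\int G\,L\phi=\lim_{T\to\infty}\int G_T\,L\phi=-\lim_{T\to\infty}\frac1{(2\pi)^2}\int_{B_T}\int_{\R^2}\cos(\theta\cdot x)\phi(x)\,dx\,d\theta=-\phi(0).
\]
Applying this to the translates of $\phi$ and integrating against $\rho$, we get $L(G*\rho)=-\rho$. Finally $L|x|^2=\sigma^2$, so $L\gamma=\rho-1$.
\end{proof}

\end{document}
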